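# A short proof of Paškūnas's theorem on extensions of mod $p$ representations of $\mathrm{GL}_2(\mathbb Q_p)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paškūnas proved that two absolutely irreducible mod $p$ representations of $\mathrm{GL}_2(\mathbb Q_p)$ that have a non-split extension occur together in the reduction of a crystalline Banach space representation. We give a short proof, uniform in $p$ and in the type of the representations. It uses no pro-$p$ Iwahori Hecke modules, no injective or projective envelopes, and no $p$-adic Hodge theory. In particular, it does not use the theorem of Berger–Breuil.

## 1. Introduction

Let $p$ be any prime. Let $L/\mathbb Q_p$ be a finite extension with ring of integers $\mathcal O$, uniformizer $\varpi$ and residue field $\mathbb F$. Let $G=\mathrm{GL}_2(\mathbb Q_p)$, and let $B$ be its upper triangular subgroup. Induction from $B$ is smooth and unnormalized, and $|p|=p^{-1}$. Extensions are taken among smooth representations on $\mathcal O$-torsion modules.

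**Theorem 1** (Paškūnas [P1, Theorem 1.1]). *Let $\pi_1,\pi_2$ be smooth, absolutely irreducible $\mathbb F$-representations of $G$ with a central character, and suppose that $\operatorname{Ext}^1_G(\pi_2,\pi_1)\ne0$. After replacing $L$ by a finite extension, there are integers $l\in\mathbb Z$, $k\ge1$ and unramified characters $\chi_1,\chi_2:\mathbb Q_p^\times\to L^\times$, with $\chi_2\ne\chi_1|\cdot|$, such that the following holds. The universal unitary completion $\Pi$ of*
$$\operatorname{Ind}_B^G(\chi_1\otimes\chi_2|\cdot|^{-1})\otimes{\det}^l\otimes\operatorname{Sym}^{k-1}L^2 \tag{1}$$
*is admissible, the reduction modulo $\varpi$ of an open bounded invariant lattice in $\Pi$ has finite length, and its semisimplification $\overline\Pi^{ss}$ contains both $\pi_1$ and $\pi_2$.*

### Previous work

For $p>2$, the extension groups were computed by characteristic $p$ methods in [BP, Co, E2, P4]. The only proof of Theorem 1 for all $p$ that I know is the one in [P1], which is an ingredient of [CDP].

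That proof first settles one case using results of Vignéras and Ollivier on Hecke modules. In the remaining case it embeds the extension, after a modification when $p=2$, in a representation with irreducible socle constructed in [BP]. It lifts this representation to a Banach space using projective envelopes, as in [P2], and applies Emerton's density argument for algebraic vectors [E3]. Finally, it needs the completions of (1) to be admissible with reduction of finite length. This is taken case by case from several papers, including [BB, Be, BE, P3], and rests on $(\varphi,\Gamma)$-modules.

### What is new

We keep two ideas from [P1, P2, E3]: gluing an action of $G$ along an amalgam, and approximating by polynomials. The rest is replaced by two arguments.

1. **The socle need not be controlled.** If a non-split extension lies in a finite sum of finite length modules, one of these modules has both its constituents. So it suffices to embed the extension in the reduction of a sum of regular representations of $\mathrm{GL}_2(\mathbb Z_p)$. The required action of $G$ is built directly in characteristic zero, using two elementary matrices (Lemma 4).

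2. **The finiteness of the reduction has an elementary proof.** Green's identity on the tree shows that the Hecke operator $T-a$ is bounded below (Lemma 2). A count of lengths then gives everything we need about $\Pi$ (Proposition 3).

In [P1], the explicit list of blocks is deduced from Theorem 1 together with the known computation of $\overline\Pi^{ss}$. We neither use nor reprove that computation.

## 2. Standard facts and notation

Write $\overline Y=Y/\varpi Y$ for an $\mathcal O$-module $Y$. A *constituent* is a Jordan–Hölder factor. For a profinite group $H$, let $C(H,R)$ denote the continuous $R$-valued functions on $H$, with the action by right translation.

Put $\Gamma=G/p^{\mathbb Z}$ and $K=\mathrm{GL}_2(\mathbb Z_p)\subset\Gamma$. Let $I\subset K$ be the upper Iwahori subgroup and $I_1$ its pro-$p$ Sylow subgroup. Let $N\subset\Gamma$ be generated by $I$ and $\left(\begin{smallmatrix}0&1\\p&0\end{smallmatrix}\right)$. Then $[K:I]=p+1$ and $[N:I]=2$.

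Let $X=\Gamma/K$ be the vertex set of the Bruhat–Tits tree, with base vertex $x_0$. Define $T$ on $L[X]$ by $T[x]=\sum_{y\sim x}[y]$.

We use the following facts.

**(A)** The group $\Gamma$ is transitive on oriented edges, $I$ is the stabilizer of an oriented edge $(x_0,x_1)$, and $\Gamma=K*_IN$ [Se, I.4 and II.1].

**(B)** If $\sigma$ is an irreducible smooth $\mathbb F$-representation of $K$, then every proper quotient of $\text{c-Ind}_K^\Gamma\sigma$ has finite length. Smooth $\mathbb F$-representations of $\Gamma$ of finite length are admissible.

This is part of the Barthel–Livné–Breuil classification, and may be checked over $\overline{\mathbb F}_p$. A proper quotient factors through $\text{c-Ind}\,\sigma/P(T_\sigma)$ for a nonzero polynomial $P$ in the Hecke operator $T_\sigma$ ([BL, proof of Proposition 32]; see also [Hu, §2.2.2]). Each $\text{c-Ind}\,\sigma/(T_\sigma-\lambda)$ is admissible of length one or two, by [BL] for $\lambda\ne0$ and by [Br1] for $\lambda=0$. Every smooth irreducible representation is a quotient of one of these.

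**(C)** If $\mu:\mathbb Q_p^\times\to L^\times$ is unramified, $\mu^2\ne1$ and $a=p\mu(p)+\mu(p)^{-1}$, then $L[X]/(T-a)\cong\operatorname{Ind}_B^G(\mu\otimes\mu^{-1})$ [Br2, Proposition 3.2.1].

**(D)** Polynomials in the matrix entries are dense in $C(K,L)$, by Mahler's theorem. The $K$-translates of a polynomial span a finite-dimensional algebraic representation. Such a representation is a direct sum of representations ${\det}^l\otimes\operatorname{Sym}^{k-1}L^2$, each of which is irreducible under the Zariski dense subgroup $I$.

### A model for $\Pi$

Enlarge $L$ so that it contains $\sqrt p$. A *weight* is a representation
$$V={\det}^l\otimes\operatorname{Sym}^{k-1}L^2\otimes|{\det}|^{s},\qquad s=l+\tfrac{k-1}2 .$$
The last factor is trivial on $K$ and makes $V$ a representation of $\Gamma$. Put
$$\mathcal V=V\otimes L[X]\cong\text{c-Ind}_K^\Gamma V.$$
Its elements are finite sums $f=\sum_x f_x[x]$ with $f_x\in V$. The group acts diagonally, and $T$ acts on the second factor.

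Let $\|\cdot\|_{x_0}$ be the maximum norm on $V$ in the monomial basis. It is $K$-invariant. Set
$$\|v\|_{gx_0}=\|g^{-1}v\|_{x_0},\qquad \|f\|=\max_x\|f_x\|_x .$$
The unit ball of $\mathcal V$ is $M=\text{c-Ind}_K^\Gamma V^0$, where $V^0$ is the unit ball of $\|\cdot\|_{x_0}$.

A *unitary space* is an ultrametric normed $L$-vector space on which $\Gamma$ acts by linear isometries. Every equivariant linear map from $\mathcal V$ to a unitary space is bounded, because it is bounded on the finite-dimensional subspace $V[x_0]$. In particular $T$ is bounded.

For $a\in L$, let $\Theta=\Theta(V,a)$ be the image of $M$ in $\mathcal V/(T-a)\mathcal V$. The roots of $pt^2-at+1$ have product $1/p$, so one of them is not $\pm1$. Enlarge $L$ and take this root as $\mu(p)$. By (C), $\mathcal V/(T-a)\mathcal V$ is the representation (1) with
$$\chi_1=\mu|\cdot|^s,\qquad\chi_2=\mu^{-1}|\cdot|^{s+1}\ne\chi_1|\cdot| .$$
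Since $\Theta$ is finitely generated over $\mathcal O[\Gamma]$, the universal unitary completion is
$$\Pi(V,a)=\big(\varprojlim\Theta/\varpi^n\Theta\big)[1/p]$$
[E1, Proposition 1.17]. Its unit ball reduces to $\overline\Theta$. So our aim is to find $(V,a)$ such that $\overline\Theta$ has finite length and has $\pi_1$ and $\pi_2$ as constituents. Admissibility then follows from (B).

## 3. Finiteness of the reduction

**Lemma 2.** *Let $\psi:\mathcal V\to E$ be a nonzero equivariant map to a unitary space, with $\psi\circ(T-a)=0$. Then there is $c>0$ such that $\|(T-a)f\|\ge c\|f\|$ for all $f\in\mathcal V$.*

*Proof.* First suppose that $\dim V=1$. Then $V$ is a unitary character, so all the norms $\|\cdot\|_x$ agree and $\|T\|\le1$. From $\psi T=a\psi$ we get $|a|\le1$. Given $f\neq0$, choose $x$ as far as possible from $x_0$ with $\|f_x\|=\|f\|$. Let $y$ be a neighbour of $x$ farther from $x_0$. The coefficient of $(T-a)f$ at $y$ is $f_x$ plus terms of smaller norm. So $c=1$ works.

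Now suppose that $\dim V>1$. Since $V$ is irreducible under $K$, the map $\psi$ is injective on each $V[x]$. Put $W_x=\psi(V[x])$. We claim that $W_{x_0}\cap W_{x_1}=0$.

Otherwise these two spaces are equal, being irreducible under $I$. By (A) and the connectedness of the tree, all the $W_x$ then equal one $\Gamma$-stable space $W$. The matrices $u_n=\left(\begin{smallmatrix}1&p^n\\0&1\end{smallmatrix}\right)$, $n\ge0$, are conjugate in $\Gamma$, so the operator norm of $u_n-1$ on $W$ is independent of $n$. It also tends to zero, since $W\cong V$ under $K$. Hence $u_0$ acts trivially on $V$, contradicting $\dim V>1$.

Thus for each oriented edge $(x,y)$, the function $(v,w)\mapsto\|\psi(w[x]-v[y])\|$ is a norm on $V\oplus V$. Norms in finite dimension are equivalent, so
$$\|\psi(w[x]-v[y])\|\ge c'\|v\|_x \tag{2}$$
for some $c'>0$. By transitivity, the same $c'$ works for every oriented edge.

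Remove the edge $\{x,y\}$ from the tree, and let $\mathbf 1_Y$ be the operator of truncation to the component $Y$ containing $y$. Comparing coefficients gives Green's identity:
$$(T-a)\mathbf 1_Yf-\mathbf 1_Y(T-a)f=f_y[x]-f_x[y].$$
Apply $\psi$, which kills the first term. By (2),
$$c'\|f_x\|_x\le\|\psi(\mathbf 1_Y(T-a)f)\|\le\|\psi\|\,\|(T-a)f\|.$$
Now take the maximum over $x$. ∎

The principle that an invariant norm controls a lattice through a single edge also underlies Vignéras's integrality criterion [Vi].

**Proposition 3.** *Let $E$ be a unitary space with unit ball $E^0$. Let $\phi:\mathcal V\to E$ be a nonzero equivariant map with $\phi\circ(T-a)^n=0$ for some $n\ge1$, and let $\Theta=\Theta(V,a)$.*

1. *The representation $\overline\Theta$ has finite length.*
2. *The image $Q$ of $\phi(M)$ in $E/\varpi E^0$ has finite length, and its constituents are constituents of $\overline\Theta$.*

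*Proof.* For an $\mathbb F[\Gamma]$-module $Y$, let $d(Y)$ be the supremum, over finite chains of submodules, of the number of successive quotients of infinite length. Then $d(Y)=0$ exactly when $Y$ has finite length.

The function $d$ is additive in short exact sequences. For one inequality, concatenate chains. For the other, intersect a chain with the submodule and project it to the quotient. By (B), $d(\text{c-Ind}_K^\Gamma\sigma)\le1$ for irreducible $\sigma$. Hence $d(\overline M)<\infty$.

We also recall Brauer's argument. Let $\Lambda,\Lambda'$ be commensurable $\mathcal O[\Gamma]$-submodules of an $L$-representation. Then
$$\overline\Lambda\text{ and }\overline{\Lambda'}\text{ have the same value of }d,\text{ and the same constituents if }d=0. \tag{3}$$
Indeed, by scaling and interpolating the modules $\Lambda'+\varpi^i\Lambda$, we may assume $\varpi\Lambda\subset\Lambda'\subset\Lambda$. Both reductions are then extensions of the two modules $\Lambda/\Lambda'$ and $\Lambda'/\varpi\Lambda$, in opposite orders.

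Put $U=T-a$, and apply Lemma 2 to the last nonzero map among $\phi,\phi U,\phi U^2,\dots$. It shows that $U$ is bounded below as well as above. Therefore $U$ is injective, and for every $j\ge0$ the module
$$F_j=M\cap U^j\mathcal V$$
is commensurable with $U^jM$.

(1) Since $\Theta=M/F_1$ is torsion-free, the sequence
$$0\to\overline{F_1}\to\overline M\to\overline\Theta\to0$$
is exact. As $F_1$ is commensurable with $UM\cong M$, we have $d(\overline{F_1})=d(\overline M)<\infty$ by (3). Hence $d(\overline\Theta)=0$.

(2) The images of $F_j$ and $U^jM$ in $U^j\mathcal V/U^{j+1}\mathcal V$ are commensurable. The first is $F_j/F_{j+1}$, and the second is isomorphic to $\Theta$. By (3), the reduction of $F_j/F_{j+1}$ has finite length and the same constituents as $\overline\Theta$. So for every $m$, the module $M/(F_n+\varpi^mM)$ has finite length, with constituents among those of $\overline\Theta$. Since $\phi$ is bounded and kills $F_n$, the module $Q$ is a quotient of this one for large $m$. ∎

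As a by-product, every $\Pi(V,a)$ is admissible with reduction of finite length. If it is nonzero, apply part (1) to the natural map $\mathcal V\to\Pi(V,a)$.

## 4. An embedding

**Lemma 4.** *Let $\pi$ be an admissible smooth $\mathbb F$-representation of $\Gamma$. For some $r$, the action of $K$ on $E^0=C(K,\mathcal O)^r$ extends to an $\mathcal O$-linear action of $\Gamma$ such that $\pi$ embeds $\Gamma$-equivariantly in $E^0/\varpi E^0$.*

*Proof.* Choose linear forms $\ell_1,\dots,\ell_m$ on $\pi$ that separate the points of $\pi^{I_1}$. For $H=K$ or $N$, consider the $H$-equivariant map
$$\pi\to C(H,\mathbb F)^m,\qquad v\mapsto\big(h\mapsto\ell_t(hv)\big)_{1\le t\le m}.$$
It is injective, because $I_1$ is pro-$p$ and the kernel has no nonzero $I_1$-invariants.

Both $C(K,\mathcal O)^{2m}$ and $C(N,\mathcal O)^{(p+1)m}$ restrict to the $I$-module $A=C(I,\mathcal O)^{2(p+1)m}$. So $A$ carries actions of $K$ and $N$ that agree on $I$. Padding the maps above with zeros gives a $K$-embedding $i:\pi\to\overline A$ and an $N$-embedding $j:\pi\to\overline A$. It remains to make the two embeddings agree.

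There is an $\alpha\in\operatorname{End}_{\mathcal O[I]}(A)$ with $\bar\alpha i=j$. To see this, note that each coordinate $\pi\to C(I,\mathbb F)$ of $j$ has the form $v\mapsto(h\mapsto\ell(hv))$ for a linear form $\ell$ on $\pi$. Extend $\ell$ along $i$ to $\overline A$, and lift it to an $\mathcal O$-linear form $\tilde\ell:A\to\mathcal O$. The lift exists because $A$ is the $\varpi$-adic completion of a free $\mathcal O$-module. Take $b\mapsto(h\mapsto\tilde\ell(hb))$ as the corresponding coordinate of $\alpha$. In the same way, there is a $\beta\in\operatorname{End}_{\mathcal O[I]}(A)$ with $\bar\beta j=i$.

As in Whitehead's lemma, form the $I$-automorphism
$$\theta=\begin{pmatrix}1&-\beta\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\alpha&1\end{pmatrix}$$
of $E^0=A\oplus A$. Modulo $\varpi$, it sends $(iv,0)$ to $(0,jv)$.

Let $K$ act diagonally on $E^0$, and let $g\in N$ act by $\theta^{-1}(g\oplus g)\theta$. These actions agree on $I$, so by (A) they define an action of $\Gamma$. The embedding $v\mapsto(iv,0)$ is equivariant for both $K$ and $N$, hence for $\Gamma$. ∎

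## 5. Proof of Theorem 1

**Step 1: normalization.** If $\pi_1\cong\pi_2$, put $\pi=\pi_1$. Otherwise choose a non-split extension $0\to\pi_1\to\pi\to\pi_2\to0$. In both cases $\pi_2$ is a quotient of $\pi$, and

$$\text{every nonzero subrepresentation of }\pi\text{ contains }\pi_1. \tag{4}$$

So any $v\in\pi$ with nonzero image in $\pi_2$ generates $\pi$. Fix such a $v$.

An endomorphism of $\pi$ that vanishes on $\pi_1$ is zero. This is clear in the first case. In the second, a nonzero image would be a copy of $\pi_2$, contradicting (4). Hence $\varpi\pi=0$ and $\pi$ has a central character.

We may enlarge $L$ freely, since the $\pi_i$ stay irreducible and a non-split extension stays non-split. We may also twist by $\nu\circ\det$ for an unramified character $\nu:\mathbb Q_p^\times\to\mathcal O^\times$, since this only multiplies $\chi_1$ and $\chi_2$ by $\nu$ in the conclusion. So we may assume that the central element $p$ acts trivially. Then $\pi$ is a representation of $\Gamma$, and it is admissible by (B).

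**Step 2: polynomial approximation.** Take $\pi\subset E^0/\varpi E^0$ as in Lemma 4. Then $E=E^0[1/p]=C(K,L)^r$ is a unitary space for the supremum norm.

By (D), $v$ lifts to a tuple of polynomials $\tilde v\in E^0$. By (D) and Frobenius reciprocity, we can write $\tilde v$ as a finite sum
$$\tilde v=\sum_i\phi_i(f_i),\qquad f_i\in\mathcal V_i,\quad\phi_i\in\operatorname{Hom}_\Gamma(\mathcal V_i,E),$$
where $\mathcal V_i=V_i\otimes L[X]$ for some weights $V_i$.

The space $\operatorname{Hom}_\Gamma(\mathcal V_i,E)=\operatorname{Hom}_K(V_i,E)$ is finite-dimensional, since evaluation at $1\in K$ embeds it in $(V_i^*)^r$. Enlarge $L$ and split each $\phi_i$ into generalized eigenvectors for $\phi\mapsto\phi\circ T$. We may then assume that
$$\phi_i\ne0,\qquad\phi_i\circ(T-a_i)^{n_i}=0$$
for some $a_i\in L$ and $n_i\ge1$. After rescaling $\phi_i$ and $f_i$, we may also assume that $f_i$ lies in the unit ball $M_i$ of $\mathcal V_i$.

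Let $Q_i$ be the image of $\phi_i(M_i)$ in $E/\varpi E^0$. Each $Q_i$ has finite length by Proposition 3. Their sum contains $v$, so
$$\pi\subset\sum_iQ_i .$$

**Step 3: one term has both constituents.** Let $Q'$ be the sum of those $Q_i$ that have $\pi_1$ as a constituent, and let $Q''$ be the sum of the others. Then $\pi_1$ is not a constituent of $Q''$, so $\pi\cap Q''=0$ by (4). Thus $\pi$ embeds in $(Q'+Q'')/Q''$, which is a quotient of $Q'$. So $\pi_2$ is a constituent of $Q'$, and hence some $Q_i$ has both $\pi_1$ and $\pi_2$ as constituents.

By Proposition 3, the reduction of $\Theta(V_i,a_i)$ has finite length and has both $\pi_1$ and $\pi_2$ as constituents. By §2, after a last finite extension of $L$, the representation $\Pi=\Pi(V_i,a_i)$ has all the required properties. ∎
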